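\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}

\DeclareMathOperator{\lt}{in_\prec}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
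\newcommand{\cN}{\mathcal{N}}

\title[Rational varieties without squarefree initial ideals]{Smooth rational varieties without squarefree initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective variety is called Herzog if, in some embedding, its ideal has a squarefree initial ideal. We show that on a Herzog variety the class of a linear curve section is a sum of rational curves. Then we use this obstruction to construct, in every dimension at least four, a smooth complex projective rational variety which is not Herzog: whatever the embedding, the coordinates and the term order, its initial scheme has a multiple component. These varieties become Herzog after one smooth blow-up. In particular, the existence of a squarefree initial ideal is not a birational property of smooth projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

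Let $\KK$ be an algebraically closed field, let $S=\KK[x_0,\ldots,x_n]$ and let $I\subseteq S$ be a homogeneous ideal. If $\lt(I)$ is squarefree for some term order $\prec$, then $I$ is radical and, by a theorem of Conca and Varbaro \cite{CV}, the local cohomology modules of $S/I$ and of $S/\lt(I)$ have the same Hilbert functions. Many classical ideals have this property. Among them are the ideals defining algebras with straightening laws \cite{DEP} and Knutson ideals \cite{Kn}. Seccia \cite{Se} proved that Knutson ideals have squarefree initial ideals in every characteristic, and that they include the determinantal ideals of generic Hankel matrices.

This leads to the question of which varieties can be defined by such an ideal. We use the terminology of \cite{HTVW}. Varieties are always integral.

\begin{defn}[\textbf{Herzog varieties}]
A projective variety $X$ is \emph{Herzog} if there are a closed embedding $X\subseteq\PP^n$, a system of homogeneous coordinates and a term order $\prec$ such that the initial ideal of the homogeneous ideal of $X$ is squarefree.
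\end{defn}

The following restrictions are known. They address a question of \cite{CV}, stated as a conjecture in \cite{CDV}, where the case of degree reverse lexicographic orders was settled.

\begin{thm}\label{known}
Let $X$ be a smooth Herzog variety.
\begin{enumerate}[label=(\roman*)]
\item \cite{HTVW} If $X$ is a curve, then $X\cong\PP^1$.
\item \cite{Ra} If $\KK$ has characteristic $0$, then $H^i(X,\OO_X)=0$ for every $i>0$.
\end{enumerate}
\end{thm}

So a smooth curve is Herzog exactly when it is rational. In higher dimension, every smooth rational variety satisfies the conclusion of (ii). Moreover, its coordinate ring in a sufficiently ample embedding is Koszul and Cohen--Macaulay, with rational singularities. One may therefore hope that every smooth rational variety is Herzog, or even that being Herzog depends only on the function field.

\begin{oss}
The difficulty lies in the freedom to change the embedding. For a fixed embedding one can count parameters, and in this way De Stefani, Ma and Varbaro \cite{DMV} found smooth hypersurfaces of degree $n\geq5$ in $\PP^n$ whose ideal has no squarefree initial ideal in any coordinates. Their argument does not concern the other embeddings of these hypersurfaces. To our knowledge, no smooth rationally connected variety in characteristic $0$ had been shown not to be Herzog.
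\end{oss}

In this paper we show that both hopes fail. The reason is an obstruction that involves the curves on $X$ and the polarization, and not the cohomology of $X$.

In Section 2 we establish this obstruction (see Theorem \ref{curves}). It holds in any characteristic, it needs no assumption on the singularities, and it only uses that the initial scheme is generically reduced.

\begin{mthm}\label{A}
Let $X=\Proj S/I\subseteq\PP^n$ be a variety of dimension $d\geq1$, with hyperplane class $L$. Suppose that $\Proj S/\lt(I)$ is generically reduced for some term order. Then $L^{d-1}$ is numerically equivalent to a sum of rational curves on $X$.
\end{mthm}

For $d=1$ this gives back Theorem \ref{known}(i), with a different proof.

In Section 3 we construct a rational variety on which the obstruction is present for all polarizations at once (see Theorem \ref{fourfold} and Corollary \ref{product}).

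\begin{mthm}\label{B}
For every $d\geq4$ there is a smooth projective rational variety of dimension $d$ over $\CC$ which is not Herzog. More precisely, for every embedding, every choice of coordinates and every term order, its initial scheme has an irreducible component of multiplicity greater than one.
\end{mthm}

The basic example is a fourfold $X$. We blow up $22$ very general points of $(\PP^1)^4$, and then we replace each of the $88$ coordinate lines through these points by a plane. On $X$ we exhibit a divisor $D$ such that
\[
D\cdot C\leq0\ \text{ for every rational curve }C,\qquad D\cdot L^3>0\ \text{ for every ample }L.
\]
The higher dimensional examples are the products $X\times\PP^{d-4}$.

It follows that $X$ is not the $\Proj$ of any graded algebra with straightening laws, and that it is not defined by any homogeneous Knutson ideal, even if arbitrary positive gradings are allowed (see Corollary \ref{asl}). On the other hand, $X$ is isomorphic in codimension one to a smooth Herzog variety, and its blow-up along the $88$ planes is Herzog (see Proposition \ref{neighbours}). Thus the Herzog property is preserved neither by flips nor by smooth blow-downs.

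The construction draws on some familiar ideas. Flips of lines in blow-ups at points appear in the work of Mukai \cite{Mu} on Nagata's invariant rings; see also \cite{CT} for products of projective spaces. Bounding multiplicities by moving one of the points goes back to Ein and Lazarsfeld \cite{EL} and to Xu \cite{Xu}. The fact that complete intersection curves may span a smaller cone than movable curves was observed in \cite{BDPP}.

\section{Rational curves on Herzog varieties}

The goal of this section is to prove Main Theorem \ref{A}. Before doing so, we check that nothing is gained by allowing other gradings in the definition of a Herzog variety.

\subsection{Nonstandard gradings}

The next lemma is a routine consequence of the existence of unimodular triangulations. We include the proof because we need it for multigradings.

\begin{lem}\label{gradings}
Let $S$ be a polynomial ring whose variables are homogeneous for a $\ZZ^k$-grading with finite dimensional graded pieces. Let $I\subseteq S$ be a homogeneous ideal such that $\lt(I)$ is squarefree, and let $0\neq\theta\in\ZZ^k$. Then, for some $c>0$,
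\[
\bigoplus_{m\geq0}(S/I)_{mc\theta}\cong T/J,
\]
where $T$ is a standard graded polynomial ring and $J$ is a homogeneous ideal with a squarefree initial ideal.
\end{lem}

\begin{proof}
The monomials of degree $m\theta$ are the lattice points in the $m$th dilate of a rational polytope. Some dilate of this polytope is a lattice polytope with a regular unimodular triangulation \cite[Chapter III]{KKMS}. Hence, by \cite[Chapter 8]{St}, for a suitable $c$ we have $\bigoplus_m S_{mc\theta}=T/J_0$, where the variables of $T$ are sent to the monomials of degree $c\theta$, and $\init_{\prec'}(J_0)$ is squarefree for some term order $\prec'$.

Order the monomials of $T$ by comparing their images in $S$ with $\prec$, breaking ties with $\prec'$. Let $J$ be the preimage of $I$ in $T$. Let $J'$ be the sum of $\init_{\prec'}(J_0)$ and of the ideal generated by the monomials whose image lies in $\lt(I)$.

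The two terms of a binomial in $J_0$ have the same image, and a homogeneous element of $I$ of degree $mc\theta$ can be lifted to $T$ term by term. Therefore $J'\subseteq\init(J)$. The monomials of degree $m$ outside $J'$ correspond bijectively to the monomials of degree $mc\theta$ outside $\lt(I)$. So $J'$ and $J$ have the same Hilbert function, and $J'=\init(J)$. Finally, since $\init_{\prec'}(J_0)$ and $\lt(I)$ are squarefree, whether a monomial of $T$ lies in $J'$ depends only on which variables divide it. Thus $J'$ is squarefree.
\end{proof}

\subsection{Degenerating a curve section}

By a \emph{rational curve} we mean an integral projective curve whose normalization is $\PP^1$. We will prove the following statement.

\begin{thm}\label{curves}
Let $X=\Proj S/I\subseteq\PP^n$ be a variety of dimension $d\geq1$, with hyperplane class $L$, and suppose that $\Proj S/\lt(I)$ is generically reduced. Then there are rational curves $C_1,\ldots,C_k\subseteq X$, not necessarily distinct, such that
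\[
D\cdot L^{d-1}=D\cdot C_1+\cdots+D\cdot C_k
\]
for every Cartier divisor $D$ on $X$.
\end{thm}

The idea is to follow a general curve section along the Gr\"obner degeneration. This family of curves has two limits. In the initial scheme the limit is a union of lines. Since the family is trivial away from the special fibre, there is also a limit inside $X$ itself. We compare the two by means of a common semistable model.

We need a lemma on surfaces, in the spirit of Artin's study of rational singularities \cite{Ar}. Put $A=\KK[[s]]$. The special fibre of an $A$-scheme is denoted by a subscript $0$.

\begin{lem}\label{tree}
Let $\cS$ and $\cN$ be normal, flat and projective $A$-schemes of relative dimension one, with reduced special fibres. Let $\rho\colon\cS\to\cN$ be an $A$-morphism which is an isomorphism on generic fibres. Suppose that the components of $\cN_0$ are smooth, and that every closed point $y\in\cN_0$ has the following property:
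\begin{itemize}
\item[$(*)$] given a germ of function at $y$ on each component of $\cN_0$ through $y$, all with the same value at $y$, there is an element of $\OO_{\cN,y}$ that restricts to all of them.
\end{itemize}
Then every integral curve contracted by $\rho$ is isomorphic to $\PP^1$.
\end{lem}

\begin{proof}
Since $\cN$ is normal, $\rho_*\OO_\cS=\OO_\cN$ and the fibres of $\rho$ are connected. The components of $\cS_0$ that are not contracted map birationally, hence isomorphically, onto the components of $\cN_0$. Multiplication by $s$ on $\OO_\cS$ gives an exact sequence
\[
\OO_\cN\longrightarrow\rho_*\OO_{\cS_0}\longrightarrow R^1\rho_*\OO_\cS\xrightarrow{\ s\ }R^1\rho_*\OO_\cS .
\]

We claim that the first map is surjective. Let $g$ be a function on a neighbourhood of $\rho^{-1}(y)$ in $\cS_0$. It takes a single value on the connected projective set $\rho^{-1}(y)$. So its restrictions to the non-contracted components are germs as in $(*)$, and they come from some $h\in\OO_{\cN,y}$. The function $g-\rho^*h$ vanishes on every component of $\cS_0$ near $\rho^{-1}(y)$. As $\cS_0$ is reduced, it is zero there. This proves the claim.

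Consequently $s$ is injective on $R^1\rho_*\OO_\cS$. This coherent sheaf is supported on $\cN_0$, so it vanishes. If $Z$ is a contracted integral curve, then $H^1(Z,\OO_Z)$ is a quotient of a stalk of $R^1\rho_*\OO_\cS$, because the fibres of $\rho$ have dimension at most one. Hence $Z$ has arithmetic genus $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $\cX\subseteq\PP^n\times\AA^1$ be the flat family given by an integral weight vector that represents $\prec$ for $I$ (see \cite[Theorem 15.17]{Ei}). Its fibre over $t=0$ is $\cX_0=\Proj S/\lt(I)$. Rescaling the coordinates by powers of $t$ gives a morphism
\[
p\colon\cX\setminus\cX_0\longrightarrow X,
\]
which identifies each of the other fibres with $X$ and preserves $\OO(1)$.

For $F\subseteq\{0,\ldots,n\}$, let $P_F$ be the subspace on which the coordinates outside $F$ vanish. As $\cX$ is integral, $\cX_0$ has pure dimension $d$. So its components are subspaces $P_F$ with $|F|=d+1$. By hypothesis and by flatness, $\cX\to\AA^1$ is smooth at their generic points.

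Choose a general linear subspace $\Lambda\subseteq\PP^n$ of codimension $d-1$, and put $\cC=\cX\cap(\Lambda\times\AA^1)$. The support of $\cC_0$ is the union of the distinct lines $\ell_F=\Lambda\cap P_F$, and $\cC\to\AA^1$ is smooth at the generic point of each $\ell_F$.

First we describe how these lines meet. The subspace $\Lambda$ misses the coordinate subspaces of dimension $d-2$, and it meets those of dimension $d-1$ in one point. Let $z$ be a point lying on at least two lines, and let $G$ be the set of its nonzero coordinates. Then $|G|=d$, and the lines through $z$ have the form $\ell_{G\cup\{i\}}$. For $k\in G$, the function $x_i/x_k$ is a local parameter at $z$ on $\ell_{G\cup\{i\}}$, and it vanishes identically on the other lines through $z$. It follows that
\begin{equation}\label{axes}
\parbox{0.8\textwidth}{\emph{germs at $z$ on the lines through $z$, all with the same value at $z$, are the restrictions of a single germ on $\PP^n$.}}
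\end{equation}
Of course this also holds at a point lying on only one line.

Next consider the geometric generic fibre of $\cC$ over $\KK[[t]]$. It has pure dimension one. Each of its components specializes to a curve containing some $\ell_F$, so this fibre is generically smooth. Hence its normalization $C$ is a smooth, possibly disconnected, curve with
\begin{equation}\label{degree}
\deg_C\,p^*D=D\cdot L^{d-1}
\end{equation}
for every Cartier divisor $D$ on $X$.

Apply semistable reduction to the finite map $C\to\PP^n\times X$ given by the map to $\cC$ and by $p$; this is the properness of the moduli of stable maps, valid in every characteristic \cite{AO}. We obtain a finite extension $A=\KK[[s]]$ of $\KK[[t]]$, a flat projective model $\cS$ of $C$ over $A$ with reduced nodal special fibre, and morphisms
\[
\cS\longrightarrow\cC_A,\qquad q\colon\cS\longrightarrow X
\]
extending the given ones. The scheme $\cS$ is normal. The degree of $q^*D$ is the same on both fibres of $\cS$, so \eqref{degree} gives
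\[
D\cdot L^{d-1}=D\cdot q_*[\cS_0].
\]
By L\"uroth's theorem, it is enough to prove that all components of $\cS_0$ are rational.

Let $\cS\xrightarrow{\rho}\cN\to\cC_A$ be the Stein factorization. Then $\cN$ is normal, $\rho$ is an isomorphism on generic fibres, and $\cN\to\cC_A$ is finite. The latter map is an isomorphism over the generic point of each $\ell_F$, because $\cC_A$ is smooth over $A$ there. Every component of $\cN_0$ dominates one of the lines. So these components map isomorphically onto distinct lines, and $\cN_0$ is generically reduced. Being a Cartier divisor on a normal scheme, it is reduced. Property $(*)$ follows from \eqref{axes} by pulling back functions from $\PP^n$.

Now the components of $\cS_0$ contracted by $\rho$ are rational by Lemma \ref{tree}, and the remaining ones are isomorphic to lines.
\end{proof}

We will use the theorem in the following form.

\begin{cor}\label{criterion}
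Let $X$ be a projective variety of dimension $d\geq1$. Suppose that there is a Cartier divisor $D$ on $X$ such that
\begin{enumerate}[label=(\roman*)]
\item $D\cdot L^{d-1}>0$ for every ample divisor $L$;
\item $D\cdot C\leq0$ for every rational curve $C\subseteq X$.
\end{enumerate}
Then no initial scheme of $X$, in any embedding, is generically reduced. In particular $X$ is not Herzog. \qed
\end{cor}

\section{A rational fourfold which is not Herzog}

From now on $\KK=\CC$. Let $V=(\PP^1)^4$, let $H_j$ be the class of a fibre of the $j$th projection, and put $H=H_1+\cdots+H_4$. Then $H$ gives the Segre embedding $V\subseteq\PP^{15}$, which has degree $24$. The lines contained in $V$ are the \emph{coordinate lines}, along which only one of the four coordinates varies.

We call a finite set of points of $V$ \emph{admissible} if no two of them have the same $j$th coordinate, for any $j$. To an admissible set $p_1,\ldots,p_{22}$ we attach the following objects.
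\begin{itemize}
\item[-] $Y$ is the blow-up of $V$ at the $p_i$, with exceptional divisors $E_i$. We put $E=\sum_iE_i$.
\item[-] $\ell_{ij}\subseteq Y$ is the strict transform of the line through $p_i$ in the $j$th direction. These $88$ curves are pairwise disjoint, and each has normal bundle $\OO(-1)^{\oplus3}$.
\item[-] $W$ is the blow-up of $Y$ along the $\ell_{ij}$, with exceptional divisors $G_{ij}\cong\ell_{ij}\times\PP^2$. We put $G=\sum_{i,j}G_{ij}$.
\end{itemize}
A divisor class and its pullback are denoted by the same letter. On $G_{ij}\cong\PP^1\times\PP^2$ the classes $H_k$ with $k\neq j$ and $E_k$ with $k\neq i$ are trivial, while
\begin{equation}\label{restr}
\begin{gathered}
H_j|_{G_{ij}}=E_i|_{G_{ij}}=\OO(1,0),\\
G|_{G_{ij}}=\OO(-1,-1),\qquad K_W|_{G_{ij}}=\OO(-1,-2).
\end{gathered}
\end{equation}
The curves $\PP^1\times\{\mathrm{pt}\}\subseteq G_{ij}$ will be called \emph{rulings}.

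We say that $p_1,\ldots,p_{22}$ are \emph{generic} if they lie in $\CC^4\subseteq V$ and their $88$ coordinates are algebraically independent over $\QQ$.

\begin{thm}\label{fourfold}
Suppose that $p_1,\ldots,p_{22}$ are generic. Then $W$ is the blow-up of a smooth projective rational fourfold $X$ along $88$ disjoint planes, where $G_{ij}\to\PP^2$ is the second projection. The class
\[
D=10E-9H+G
\]
comes from $X$, and it satisfies conditions (i) and (ii) of Corollary \ref{criterion}.
\end{thm}

The proof occupies the next three subsections.

\subsection{Contracting the rulings}

The rulings can always be contracted analytically. The point is that the result is projective. We deduce this from a special configuration.

\begin{lem}\label{special}
There is an admissible set $p_1,\ldots,p_{22}$ for which $H-E$ is semiample on $Y$ and the $\ell_{ij}$ are the only integral curves on which it has degree zero.
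\end{lem}

\begin{proof}
Let $\Lambda\subseteq\PP^{15}$ be a general subspace of dimension $11$. Then $Z=V\cap\Lambda$ consists of $24$ reduced points, and any $12$ of them are linearly independent by the general position theorem \cite[III.1]{ACGH}. We claim that in addition:
\begin{enumerate}[label=(\alph*)]
\item $Z$ is admissible;
\item for $2\leq e\leq12$, no smooth rational curve of degree $e$ in $V$ contains $e$ points of $Z$;
\item no $12$-dimensional subspace containing $\Lambda$ contains two lines of $V$ through distinct points of $Z$.
\end{enumerate}
The linearly independent $e$-tuples in $V$ form a family of dimension $4e$, and containing such an $e$-tuple imposes $4e$ conditions on $\Lambda$. So for (a) and (b) it is enough that the $e$-tuples to be excluded form a family of dimension less than $4e$. Pairs with a common coordinate depend on $7<8$ parameters. Smooth rational curves of degree $e$ in the homogeneous variety $V$ depend on $2e+1$ parameters, so $e$-tuples on them depend on $3e+1<4e$ parameters.

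For (c), fix an admissible pair $p,p'$ and a line of $V$ through each of the two points. There are $16$ choices, and in each case the two lines span a $\PP^3$. A general $\Lambda$ through $p$ and $p'$ meets this $\PP^3$ only in the line $pp'$, whereas a violation of (c) forces it to meet the $\PP^3$ in at least a plane. The same count of dimensions now proves (c).

Write $Z=\{p_1,\ldots,p_{22},q_1,q_2\}$. The hyperplanes containing $\Lambda$ give a subsystem of $|H-E|$ whose base locus is $\{q_1,q_2\}$. A linear system with finite base locus has a base point free multiple, by a theorem of Zariski \cite[Remark 2.1.32]{La}. So $H-E$ is semiample.

Clearly $(H-E)\cdot\ell_{ij}=0$. Conversely, let $C\subseteq Y$ be an integral curve with $(H-E)\cdot C=0$. It does not lie in any $E_i$, and it is disjoint from a general member of our subsystem. Hence its image $\overline C\subseteq V$ misses $q_1$ and $q_2$, and it is contracted by the projection from $\Lambda$. So $\overline C$ lies in a $12$-dimensional subspace $\Pi\supseteq\Lambda$.

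The scheme $V\cap\Pi$ has $Z$ as a hyperplane section. Therefore it is a curve of degree $24$ which is smooth along $Z$. Each point of $Z$ lies on exactly one of its components, and a component of degree $e$ contains exactly $e$ points of $Z$. If $e\leq12$, these points are independent. Then the component, which is not contained in $\Lambda$, spans at least a $\PP^e$, so it is a rational normal curve. By (b), this forces $e=1$. By (c), at most one component is a line. It follows that $V\cap\Pi$ has a component of degree at least $23$, and possibly one line besides. The large component contains $q_1$ or $q_2$. Thus $\overline C$ is a line through one of the $p_i$, that is, $C=\ell_{ij}$ for some $i$ and $j$.
\end{proof}

\begin{prop}\label{contraction}
If $p_1,\ldots,p_{22}$ are generic, there is a morphism $W\to X$ onto a smooth projective fourfold which is a blow-up along $88$ disjoint planes, and whose nontrivial fibres are the rulings.
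\end{prop}

\begin{proof}
Start with the configuration of Lemma \ref{special}. A multiple of $H-E$ defines a morphism on $W$ which contracts each $G_{ij}$ to a point and contracts no curve outside $G$. By \eqref{restr}, the divisor $-2H-3G$ restricts to $\OO(1,3)$ on each $G_{ij}$. So it is ample relative to this morphism. Therefore, for some $N>0$, the divisor
\[
M=N(H-E)-H-G
\]
has the property that $2M-G=2N(H-E)-2H-3G$ is ample.

The varieties $W$ form a smooth projective family, defined over $\QQ$, over the irreducible variety of admissible configurations. Ampleness is a Zariski open condition on the base. Hence $2M-G$ is also ample when the points are generic, which we assume from now on.

If $C$ is an integral curve not contained in $G$, then $2M\cdot C=(2M-G)\cdot C+G\cdot C>0$. Moreover $M|_{G_{ij}}=\OO(0,1)$. So $M$ is nef, and the integral curves of degree zero are exactly the rulings. For $a\gg0$ the divisor
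\[
2aM-K_W=\bigl(a(2M-G)-K_W\bigr)+aG
\]
is the sum of an ample divisor and of $aG$, and it restricts to $\OO(1,2a+2)$ on each $G_{ij}$. Thus it is nef and big. By the base point free theorem \cite[Theorem 3.3]{KM}, $M$ is semiample. It defines a morphism with connected fibres onto a normal projective variety $X$, whose nontrivial fibres are the rulings.

Each $G_{ij}$ is a $\PP^1$-bundle over $\PP^2$ whose normal bundle has degree $-1$ on the fibres. By the criterion of Fujiki and Nakano \cite{FN}, the rulings can be contracted to give a complex manifold, and $W$ is the blow-up of this manifold along the resulting planes. This contraction has the same fibres as $W\to X$, and both targets are normal, so the two coincide.
\end{proof}

For the rest of the section the points are generic. The fourfold $X$ is birational to $V$, so it is rational. We identify $\Pic X$ with the subgroup of $\Pic W$ consisting of the classes of degree zero on all rulings. By \eqref{restr}, these are the classes
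\begin{equation}\label{classes}
L=\sum_ja_jH_j-\sum_im_iE_i-\sum_{i,j}\delta_{ij}G_{ij},\qquad\delta_{ij}=m_i-a_j .
\end{equation}
Such a class restricts to $\OO(0,\delta_{ij})$ on $G_{ij}$. The class $D$ is the one with all $a_j=-9$ and all $m_i=-10$.

\subsection{Ample divisors}

On $Y$ the multiplicities $m_i$ of an ample divisor can be arbitrarily small compared with the $a_j$. On $X$ they are forced to be large, and this is the purpose of the construction.

\begin{prop}\label{ample}
For every ample divisor $L$ on $X$ we have $D\cdot L^3>0$.
\end{prop}

\begin{proof}
We first compute $L^4$ for an arbitrary class as in \eqref{classes}. Put $L'=L+\sum\delta_{ij}G_{ij}$. This class comes from $Y$, so $L'^4=24a_1a_2a_3a_4-\sum_im_i^4$. On $G_{ij}$ the classes $L'$ and $L$ restrict to $\OO(-\delta_{ij},0)$ and $\OO(0,\delta_{ij})$. Hence
\[
L'^4-L^4=\sum_{i,j}\delta_{ij}\,G_{ij}\cdot(L'^3+L'^2L+L'L^2+L^3)=-\sum_{i,j}\delta_{ij}^4,
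\]
and so
\[
L^4=24a_1a_2a_3a_4-\sum_im_i^4+\sum_{i,j}(m_i-a_j)^4 .
\]
Differentiating in the direction of $D$ and dividing by $4$, we get
\begin{equation}\label{DL3}
D\cdot L^3=\sum_{i=1}^{22}\Bigl(10m_i^3-\sum_{j=1}^4\delta_{ij}^3\Bigr)-54\sum_{j<k<l}a_ja_ka_l .
\end{equation}

Now let $L$ be ample on $X$. Its degree on a general coordinate line in the $j$th direction is $a_j$, and its degree on a line in the image of $G_{ij}$ is $\delta_{ij}$. So all these numbers are positive. From $m_i=a_j+\delta_{ij}$ we obtain $m_i^3-\delta_{ij}^3\geq a_j^3$, and therefore
\[
10m_i^3-\sum_j\delta_{ij}^3\ \geq\ \frac52\sum_j\bigl(m_i^3-\delta_{ij}^3\bigr)\ \geq\ \frac52\sum_ja_j^3 .
\]
The inequality of arithmetic and geometric means gives $\sum_{j<k<l}a_ja_ka_l\leq\sum_ja_j^3$. Substituting in \eqref{DL3},
\[
D\cdot L^3\ \geq\ (55-54)\sum_ja_j^3\ >\ 0.\qedhere
\]
\end{proof}

\subsection{Rational curves}

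Let $f\colon\PP^1\to(\PP^1)^n$ be a nonconstant morphism. Its \emph{degree} is the sum of the degrees $e_1,\ldots,e_n$ of its components. Its \emph{multiplicity} at a point $p$ is the length of the scheme $f^{-1}(p)$. Note that
\begin{equation}\label{easy}
\text{the multiplicity at any point is at most }e_j,\text{ whenever }e_j>0 .
\end{equation}

The following lemma is a version of the argument of \cite{EL,Xu}.

\begin{lem}\label{xu}
Let $n\geq2$, and let $p_1,\ldots,p_r\in\CC^n\subseteq(\PP^1)^n$ have coordinates that are algebraically independent over $\QQ$. Let $f\colon\PP^1\to(\PP^1)^n$ be a morphism of degree $e>0$, with multiplicity $\mu_i$ at $p_i$. If $\mu_k>0$, then
\[
(n-1)\sum_{i\neq k}\mu_i\leq2e-2 .
\]
\end{lem}

\begin{proof}
Let $B$ be the blow-up of $(\PP^1)^n$ at the points $p_i$ with $i\neq k$. It is defined over the algebraic closure $k_0$ of the field generated by their coordinates. The images of the nonconstant morphisms $\PP^1\to B$ that are not free lie in a countable union of proper subvarieties \cite[Theorem II.3.11]{Ko}. These subvarieties are defined over $k_0$, because the components of the non-free locus in the scheme of morphisms are. So none of them contains $p_k$. Hence the lift of $f$ to $B$ is free, and its anticanonical degree $2e-(n-1)\sum_{i\neq k}\mu_i$ is at least $2$.
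\end{proof}

\begin{prop}\label{rational}
For every rational curve $C\subseteq X$ we have $D\cdot C\leq0$.
\end{prop}

\begin{proof}
The divisor $D$ restricts to $\OO(-1)$ on each of the $88$ planes. So we may assume that $C$ lies in none of them. Let $f\colon\PP^1\to W$ be the normalization of the strict transform of $C$, and put $g_{ij}=\deg f^*G_{ij}\geq0$.

Suppose first that $f$ maps to a curve in some $E_i\cong\PP^3$, of degree $b$. Then $g_{ij}$ is the multiplicity of this curve at the point $E_i\cap\ell_{ij}$, so $g_{ij}\leq b$. Hence $D\cdot C=-10b+\sum_jg_{ij}<0$.

Otherwise $f$ induces a nonconstant morphism to $V$, whose image is not a coordinate line through one of the $p_i$. Put
\[
e_j=\deg f^*H_j,\quad\mu_i=\deg f^*E_i,\quad e=\sum_je_j,\quad\mu=\sum_i\mu_i,\quad g=\sum_{i,j}g_{ij}.
\]
We will prove the two inequalities
\begin{equation}\label{two}
6\mu\leq5e,\qquad4\mu+g\leq4e .
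\end{equation}
Their sum says exactly that $D\cdot C=10\mu+g-9e\leq0$.

For the first inequality, let $\sigma$ be the number of indices $i$ with $\mu_i>0$. We may assume that $\sigma\geq1$.
\begin{itemize}
\item[-] If $\sigma=1$, at least two of the $e_j$ are positive, since the curve is not a coordinate line. By \eqref{easy}, $\mu\leq e/2$.
\item[-] If $\sigma=2$ or $3$, all the $e_j$ are positive, since the points are admissible. By \eqref{easy}, $\mu_i\leq e/4$ for every $i$, so $\mu\leq3e/4$.
\item[-] If $\sigma=4$, choose $j\neq k$ with $e_j+e_k\leq e/2$ and project to the corresponding $\PP^1\times\PP^1$. Consider the curve of bidegree $(1,1)$ through the images of the three points with the largest $\mu_i$. By genericity it misses the image of the fourth point, so it does not contain the projection of our curve. Computing the intersection number, we get $\frac34\mu\leq e_j+e_k$. Thus $\mu\leq2e/3$.
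\item[-] If $\sigma\geq5$, choose $k$ with $0<\mu_k\leq\mu/5$. Lemma \ref{xu} with $n=4$ gives $3\cdot\frac45\mu\leq2e$, that is, $6\mu\leq5e$.
\end{itemize}

For the second inequality, fix $j$ and compose $f$ with the projection to $(\PP^1)^3$ that forgets the $j$th coordinate. The composition has degree $e-e_j$. Let $\overline p_i$ be the image of $p_i$. The ideal of $\overline p_i$ pulls back to $\OO_W(-E_i-G_{ij})$, so the multiplicity of the composition at $\overline p_i$ is $\nu_i=\mu_i+g_{ij}$. We claim that
\begin{equation}\label{proj}
\sum_i\nu_i\leq\frac43(e-e_j).
\end{equation}
If the composition is constant, its value is none of the $\overline p_i$, and both sides vanish. Assume that it is not constant. If at most one $\nu_i$ is positive, the claim follows from \eqref{easy}. If at least two are positive, all three components have positive degree. Choose $k$ with $\nu_k>0$. Then $\nu_k\leq(e-e_j)/3$ by \eqref{easy}, while $\sum_{i\neq k}\nu_i\leq e-e_j$ by Lemma \ref{xu} with $n=3$. This proves \eqref{proj}.

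Adding \eqref{proj} over the four values of $j$, we obtain $4\mu+g\leq4e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourfold}]
Combine Propositions \ref{contraction}, \ref{ample} and \ref{rational}.
\end{proof}

\subsection{Consequences}

Throughout this subsection $X$ is the fourfold of Theorem \ref{fourfold}. Main Theorem \ref{B} is the case $Z=\PP^{d-4}$ of the next statement.

\begin{cor}\label{product}
Let $Z$ be any complex projective variety, possibly a point. Then no initial scheme of $X\times Z$, in any embedding, is generically reduced. In particular $X\times Z$ is not Herzog.
\end{cor}

\begin{proof}
We apply Corollary \ref{criterion} to the pullback of $D$. A rational curve in $X\times Z$ projects to a rational curve or to a point of $X$, so condition (ii) holds. Since $H^1(X,\OO_X)=0$, every ample divisor on $X\times Z$ is linearly equivalent to a sum $L+L'$ of pullbacks of ample divisors from the two factors. If $z=\dim Z$, then
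\[
D\cdot(L+L')^{z+3}=\binom{z+3}{3}\,(D\cdot L^3)_X\,(L'^z)_Z>0 ,
\]
which is condition (i).
\end{proof}

\begin{cor}\label{asl}
Let $S$ be a positively graded polynomial ring over $\CC$, and let $I\subseteq S$ be a homogeneous ideal with $\Proj S/I\cong X$. Then $I$ has no squarefree initial ideal. In particular $I$ is not a Knutson ideal, and $S/I$ is not a graded algebra with straightening laws.
\end{cor}

\begin{proof}
If $I$ had a squarefree initial ideal, then $X$ would be Herzog by Lemma \ref{gradings}. Knutson ideals have squarefree initial ideals by \cite{Se}. A graded algebra with straightening laws is a quotient of a positively graded polynomial ring by an ideal with a squarefree initial ideal \cite{DEP,CDV}.
\end{proof}

Since $\PP^4$ is Herzog, we already know that the Herzog property is not a birational invariant of smooth projective varieties. In fact it is lost in the very last step of our construction.

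\begin{prop}\label{neighbours}
The fourfolds $Y$ and $W$ are Herzog. Thus $X$ is isomorphic in codimension one to a smooth Herzog variety, and it is a smooth blow-down of a smooth Herzog variety.
\end{prop}

\begin{proof}
Let $z_1,\ldots,z_4$ be the affine coordinates on $V$, and write $p_i=(p_{i1},\ldots,p_{i4})$. On the $i$th factor of $V^{22}$ use homogeneous coordinates $(u_{ij}:v_{ij})$ with $v_{ij}/u_{ij}=z_j-p_{ij}$. The diagonal $V\subseteq V^{22}$ is defined by the polynomials
\begin{equation}\label{diag}
(p_{ij}-p_{kj})\,u_{ij}u_{kj}+v_{ij}u_{kj}-u_{ij}v_{kj},\qquad i<k,\quad1\leq j\leq4 .
\end{equation}
Choose a term order that compares first the parts involving the variables $u$. Then the leading monomials of these polynomials are the $u_{ij}u_{kj}$.

For fixed $j$, the coordinate ring of the diagonal of $(\PP^1)^{22}$ has dimension $1+\sum_in_i$ in multidegree $(n_1,\ldots,n_{22})$. This is also the number of monomials of that multidegree which are divisible by no $u_{ij}u_{kj}$. Different values of $j$ involve disjoint sets of variables. Hence the polynomials \eqref{diag} form a Gr\"obner basis. Equivalently, the quotient ring is free over $\CC[v]$, and a basis is given by the monomials in the $u_{ij}$ which are divisible by no $u_{ij}u_{kj}$.

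In the coordinates of the $i$th factor, $p_i$ is a torus fixed point and the four lines through it are torus invariant. Let $T_i\to V$ be the blow-up of $p_i$ in the case of $Y$. In the case of $W$, let it be the blow-up of $p_i$ followed by that of the four lines. Then $T_i$ is a smooth projective toric variety. In Cox coordinates, the map $T_i\to V$ keeps the $u_{ij}$ and replaces each $v_{ij}$ by a monomial in the remaining variables.

The centres belonging to different indices $i$ are disjoint. So $Y$, respectively $W$, is the fibre product of the $T_i$ over $V$. That is, it is the subscheme of $\prod_iT_i$ defined by the ideal $I$ obtained from \eqref{diag} by these substitutions. Freeness is preserved by base change, so $I$ has the squarefree initial ideal $(u_{ij}u_{kj})$ for a term order of the same kind. We conclude by Lemma \ref{gradings}, applied to the Cox ring of $\prod_iT_i$ and to an ample class $\theta$.
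\end{proof}

\begin{oss}
There is no conflict between Proposition \ref{neighbours} and Theorem \ref{curves}. The lines $\ell_{ij}$ are rational curves on $Y$ on which $10E-9H$ has degree $1$. Passing from $Y$ to $X$ removes these curves, and at the same time it removes the polarizations with small multiplicities $m_i$.
\end{oss}

\begin{oss}
Our method has two limitations. On a Fano manifold every effective curve class is a nonnegative combination of rational curves, by the cone theorem, so Corollary \ref{criterion} never applies. We do not know whether every complex Fano manifold is Herzog. We also do not know whether Main Theorem \ref{B} holds for $d=3$.
\end{oss}

\end{document}
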